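\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\wh}{\widehat}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title[Maximum likelihood for infinitely divisible distributions]{Asymptotic normality of the maximum likelihood estimator for infinitely divisible distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

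\begin{abstract}
We prove that the maximum likelihood estimator in a smooth, identifiable and nondegenerate family of infinitely divisible distributions on $\R^d$ is asymptotically normal and efficient under two conditions on the L\'evy triplet. One is the Hartman--Wintner condition. The other is a second moment condition, with respect to $(1\wedge|y|^2)\nu(dy)$, on the score of the L\'evy density. No tail asymptotics are assumed, the support may depend on the parameter, and the underlying L\'evy processes may be mutually singular. The main tool is an inequality that bounds the moments of the score of the distribution by those of the score of its L\'evy measure. The first condition is necessary if an unknown drift is to be regular at every sampling interval, and the large jump part of the second is necessary in the subexponential case. We also treat laws of gamma type, where an unknown drift has a sharp regularity threshold.
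\end{abstract}
\maketitle

\section{Introduction}
For infinitely divisible distributions without explicit densities, the large sample theory of the maximum likelihood estimator (MLE) goes back to DuMouchel \cite{DuM}, who treated stable laws on the line. Matsui \cite{Mat1} worked out the stable case in the continuous parameterization, and Massing \cite{Mas} proved asymptotic normality for three classes of tempered stable laws. Woerner \cite{Woe} studied local asymptotic normality with several case studies; see also the survey \cite{Masu}. A model is usually specified by its L\'evy measure, however. Its score is then a quotient of two Fourier integrals, and the denominator may be extremely small or zero.

General results in terms of the L\'evy measure are known in two situations. When the laws of the L\'evy processes are mutually absolutely continuous, local asymptotic normality for continuous observation \cite{AJo} passes to the increments \cite{LY}. The Hellinger estimates of Liese \cite{Lie} and the score operator of Trabs \cite{Tra} belong to this setting. It excludes the Gaussian covariance, the stability index and the intensity of an infinite family of small jumps, because a change in any of these makes the processes singular. The second situation is that of subexponential densities. Matsui \cite{Mat2} showed that such a density is tail equivalent to the L\'evy density and used this to study consistency of the MLE. He left asymptotic normality as the next problem \cite[Remark 5.2]{Mat2}, pointing to the difficulty of controlling derivatives in the parameter. Results for high frequency sampling, such as \cite{AJ,IKM,BM}, rely on a stable limit for the rescaled increments, which is not available at a fixed sampling interval.

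In this paper we solve that problem in every dimension and without subexponentiality. Let $g_\theta$ be the L\'evy density and $f_\theta$ the density of the distribution. Under the Hartman--Wintner condition we prove, for all $q\ge2$,
\[
 \int|\partial_\theta\log f_\theta|^q f_\theta\,dx\le C\Big\{|\partial_\theta a_\theta|^q+|\partial_\theta A_\theta|^q+\int(1\wedge|y|^2)\,|\partial_\theta\log g_\theta|^q g_\theta\,dy\Big\},
\]
where $a_\theta$ is the drift and $A_\theta$ the Gaussian covariance. The path space argument would give the last integral without the factor $1\wedge|y|^2$, and that integral is infinite for the index or the intensity of a stable law. From the inequality we derive differentiability in quadratic mean, and then asymptotic normality and efficiency of the MLE. Subexponentiality turns out to matter for the converse: it makes the condition on the large jumps necessary.

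The proof uses no lower bound for $f_\theta$. The derivative $\partial_\theta f_\theta$ is an integral of second order differences of $f_\theta$ over the jumps $y$. Taylor's formula would involve all translates between $0$ and $y$, and these need not be comparable with $f_\theta$. Our first step is to estimate the difference by the two end translates only. Our second step absorbs the translate by $y$ into the law itself, as one additional point of a Poisson process.

Section \ref{sec:prelim} contains the definitions and Section \ref{sec:main} the main results, together with the lemmas on which they rest. Laws for which the Hartman--Wintner condition fails are the subject of Section \ref{sec:low}, and Section \ref{sec:appl} gives examples. The proofs are in Section \ref{sec:proofs}. The steps that do not use infinite divisibility are collected in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}
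For a finite signed measure $U$ on $\R^d$ we write $\|U\|$ for its total variation, $\wh U(z)=\int e^{iz\cdot x}U(dx)$ for its Fourier transform, and $T_yU=U\ast\delta_y$. Absolutely continuous measures are identified with their densities. The Hellinger distance is given by $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. For a finite measure $\pi$ of mass $\Lambda$, put $\CP(\pi)=e^{-\Lambda}\sum_{k\ge0}\pi^{\ast k}/k!$.

An infinitely divisible $\mu$ with triplet $(a,A,\nu)$ has $\wh\mu=e^{\psi}$, where
\begin{gather*}
 \psi(z)=ia\cdot z-\tfrac12z\cdot Az+\int k_z(y)\,\nu(dy),\\
 k_z(y)=e^{iz\cdot y}-1-iz\cdot\chi(y),\qquad \chi(y)=\frac{y}{1+|y|^2};
\end{gather*}
see \cite{Sato}. The law with exponent $t\psi$ is $\mu^{\ast t}$. Put $w(y)=1\wedge|y|^2$. Then $|k_z(y)|\le C_zw(y)$ and $|\nabla k_z(y)|\le C_z(1\wedge|y|)$.

\begin{definition}
A set $\calm$ of infinitely divisible laws is a \emph{Hartman--Wintner class} if $|A|+\int w\,d\nu$ is bounded on $\calm$ and, uniformly on $\calm$,
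\begin{equation}\label{HW}
 \lim_{|z|\to\infty}\frac{-\operatorname{Re}\psi(z)}{\log|z|}=\infty .
\end{equation}
\end{definition}
Condition \eqref{HW} is from \cite{HW}; see also \cite{KS}. By Fourier inversion, for fixed $t>0$ the laws $\mu^{\ast t}$, $\mu\in\calm$, have smooth densities, and each derivative is bounded uniformly on $\calm$. The condition holds if $A$ is nonsingular. It also holds if for some $\alpha,c>0$ we have $\int_{|y|\le r}(\omega\cdot y)^2\nu(dy)\ge cr^{2-\alpha}$ for all $r\le1$ and all unit vectors $\omega$.

We allow both the intensities and the sizes of the jumps to vary. Let $(E,m)$ be a $\sigma$-finite measure space, and let $\nu$ be the image of $g(\xi)m(d\xi)$ under a map $y:E\to\R^d\setminus\{0\}$, where $g>0$. In the basic case $E\subset\R^d\setminus\{0\}$, $y(\xi)=\xi$, and $g$ is the L\'evy density with respect to $m$.

\begin{definition}\label{def:pert}
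A \emph{perturbation} of $\mu$ is a quadruple $D=(b,B,s,V)$ with $b\in\R^d$, $B$ a symmetric matrix, $s:E\to\R$ and $V:E\to\R^d$, such that $\|D\|_1<\infty$. Here
\[
 \|D\|_q^q=|b|^q+|B|^q+\int w(y)\,(|s|^q+v^q)\,g\,dm,\qquad v=\frac{|V|}{1\wedge|y|}.
\]
Put $\psi_D(z)=ib\cdot z-\frac12z\cdot Bz+\int\{s\,k_z(y)+V\cdot\nabla k_z(y)\}\,g\,dm$. A function $S_D\in L^1(\mu)$ is the \emph{score} of $D$ if $S_D\mu$ has Fourier transform $\psi_D\wh\mu$.
\end{definition}
If the score exists, it is unique and centered, and it depends linearly on $D$.

\begin{definition}\label{def:family}
Let $O\subset\R^p$ be open. A family $(\mu_\theta)_{\theta\in O}$ given by $(a_\theta,A_\theta,g_\theta,y_\theta)$ is \emph{smooth} if $a_\theta$, $A_\theta$, $\log g_\theta(\xi)$ and $y_\theta(\xi)$ are $C^1$ in $\theta$ for every $\xi$. Put $s_\theta=\partial_\theta\log g_\theta$ and $v_\theta=|\partial_\theta y_\theta|/(1\wedge|y_\theta|)$. We use the following conditions, each required for all compact $K\subset O$.
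\begin{itemize}
\item[(HW)] The limit \eqref{HW} holds uniformly in $\theta\in K$.
\item[(M$_q$)] $\displaystyle\int\sup_{\theta\in K}\big\{w(y_\theta)\,g_\theta\,(1+|s_\theta|+v_\theta)^q\big\}\,dm<\infty$.
\end{itemize}
\end{definition}
Under (M$_1$), dominated convergence shows that $\psi_\theta(z)$ is $C^1$ in $\theta$, and
\[
 \partial_j\psi_\theta=\psi_{D_{\theta,j}},\qquad D_{\theta,j}=(\partial_ja_\theta,\ \partial_jA_\theta,\ \partial_j\log g_\theta,\ \partial_jy_\theta).
\]

A family of probability measures with densities $f_\theta$ relative to a $\sigma$-finite measure is \emph{regular} if $\theta\mapsto\sqrt{f_\theta}$ is continuously differentiable in $L^2$. We write the derivative as $\frac12S_\theta\sqrt{f_\theta}$ and call $I(\theta)=\int S_\theta S_\theta^{\top}d\mu_\theta$ the Fisher information. A regular family is differentiable in quadratic mean, and hence locally asymptotically normal \cite[Theorem 7.2]{vdV}.

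\section{Main results}\label{sec:main}
We begin with the inequality for scores.
\begin{theorem}\label{thm:ineq}
Let $\calm$ be a Hartman--Wintner class and $q\ge2$. There is a constant $C=C(\calm,q)$ such that, for every $\mu\in\calm$, every perturbation $D$ with $\|D\|_q<\infty$ has a score and
\begin{equation}\label{ineq}
 \|S_D\|_{L^q(\mu)}\le C\|D\|_q .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:hell}
Let $\mu_0,\mu_1$ belong to a Hartman--Wintner class $\calm$, and let $g_0,g_1\ge0$ be the densities of their L\'evy measures with respect to a common measure $m$ on $\R^d\setminus\{0\}$. Then
\[
 H^2(\mu_0,\mu_1)\le C(\calm)\Big\{|a_0-a_1|^2+|A_0-A_1|^2+\int w\,(\sqrt{g_0}-\sqrt{g_1})^2\,dm\Big\}.
\]
\end{corollary}

\begin{theorem}\label{thm:reg}
A smooth family satisfying {\rm(HW)} and {\rm(M$_2$)} is regular, and $S_{\theta,j}$ is the score of $D_{\theta,j}$. The matrix $I(\theta)$ is singular if and only if $u\cdot\partial_\theta\psi_\theta\equiv0$ for some $u\in\R^p\setminus\{0\}$.
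\end{theorem}
In the basic case, uniqueness of the L\'evy--Khintchine representation, applied to positive and negative parts, makes the last criterion explicit. It says that $u\cdot\partial_\theta a_\theta=0$, $u\cdot\partial_\theta A_\theta=0$ and $u\cdot s_\theta=0$ $m$-a.e.

Now let $X_1,X_2,\ldots$ be independent with law $\mu_{\theta_0}$. Let $\wh\theta_n$ be a measurable maximizer of $\prod_{i\le n}f_\theta(X_i)$ over a set $\Theta$, where $f_\theta$ is the continuous density of $\mu_\theta$. We impose the usual condition
\begin{itemize}
\item[(I)] $\Theta\subset O$ is compact, $\theta_0$ is an interior point of $\Theta$, $\mu_\theta\ne\mu_{\theta_0}$ for $\theta\in\Theta\setminus\{\theta_0\}$, and $I(\theta_0)$ is nonsingular.
\end{itemize}
By Theorem \ref{thm:reg}, this too can be checked on the triplet.

\begin{theorem}\label{thm:mle}
Let a smooth family satisfy {\rm(HW)}, {\rm(I)} and one of the following:
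\begin{itemize}
\item[(a)] {\rm(M$_2$)} holds and $y_\theta$ does not depend on $\theta$;
\item[(b)] {\rm(M$_q$)} holds for some $q\ge2$ with $q>p$.
\end{itemize}
Then $\wh\theta_n$ is consistent and
\begin{equation}\label{an}
 \sqrt n(\wh\theta_n-\theta_0)=I(\theta_0)^{-1}\frac1{\sqrt n}\sum_{i=1}^nS_{\theta_0}(X_i)+o_{\PP}(1)\ \xrightarrow{\ d\ }\ N\big(0,I(\theta_0)^{-1}\big).
\end{equation}
In case {\rm(b)} there are also constants $c,C>0$ such that
\begin{equation}\label{tail}
 \PP\big(\sqrt n\,|\wh\theta_n-\theta_0|>R\big)\le Ce^{-cR^2},\qquad n\ge1,\ R>0.
\end{equation}
In that case $\wh\theta_n\to\theta_0$ almost surely, and all moments converge in \eqref{an}.
\end{theorem}

\begin{remark}
(i) By \eqref{an} and \cite[Lemma 8.14]{vdV}, the MLE is efficient in the sense of the convolution theorem.

(ii) The hypotheses on the triplet are unchanged if $\mu_\theta$ is replaced by $\mu_\theta^{\ast t}$. So the theorem applies to a L\'evy process observed at any fixed interval.

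(iii) The consistency statement \cite[Proposition 5.1]{Mat2} assumes no differentiability in $\theta$, so it is not formally contained in Theorem \ref{thm:mle}.
\end{remark}

The next result explains the two hypotheses. A function $h$ is long-tailed if it is eventually positive and $h(x+y)\sim h(x)$ as $x\to\infty$ for each $y$.

\begin{proposition}\label{prop:sharp}
{\rm(i)} If the location family $(T_a\mu^{\ast t})_{a\in\R^d}$ is regular for every $t>0$, then $\mu$ satisfies \eqref{HW}.

{\rm(ii)} Let $d=1$, and let $\mu$ satisfy \eqref{HW} and have density $f$ and Lebesgue L\'evy density $g$ with $f(x)=O(g(x))$ as $x\to\infty$. Let $D=(b,B,s,0)$ be a perturbation such that $sg$ is long-tailed and $\int_{-\infty}^xws^2g\,dy<\infty$ for every $x$. Then $D$ has a score in $L^2(\mu)$ if and only if $\int_1^\infty s^2g\,dy<\infty$.
\end{proposition}
The hypothesis $f=O(g)$ follows from the tail equivalence $f\sim g$, which \cite[Theorems 3.2 and 3.5]{Mat2} establish for subexponential, almost decreasing L\'evy densities.

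\subsection{Known properties of moments of scores}
For a finite signed measure $U$, a finite measure $P$ and $q>1$, put $\Phi_q(U|P)=\int|dU/dP|^q\,dP$ if $U\ll P$, and $\Phi_q(U|P)=\infty$ otherwise. For vector or matrix valued $U$ we sum over the components.

\begin{lemma}\label{lem:phi}
{\rm(i)} $\Phi_q(U|P)^{1/q}$ is a norm in $U$ and is non-increasing in $P$. Moreover $\Phi_q(U|cP)=c^{1-q}\Phi_q(U|P)$ and $\|U\|^q\le\Phi_q(U|P)\|P\|^{q-1}$.

{\rm(ii)} If $U_\xi$ and $P_\xi$ are kernels with $\Phi_q(U_\xi|P_\xi)\le c(\xi)$, and $\int\|P_\xi\|\,\lambda(d\xi)<\infty$, then $\Phi_q(\int U_\xi\,d\lambda\,|\int P_\xi\,d\lambda)\le\int c\,d\lambda$.

{\rm(iii)} $\Phi_q(U_1\ast U_2|P_1\ast P_2)\le\Phi_q(U_1|P_1)\Phi_q(U_2|P_2)$. In particular $\Phi_q(U\ast Q|P\ast Q)\le\|Q\|\,\Phi_q(U|P)$ for every finite measure $Q$.
\end{lemma}
All three parts follow from H\"older's inequality, because $\Phi_q(U|P)^{1/q}$ is the least $C$ such that $|\int\varphi\,dU|\le C\|\varphi\|_{L^{q/(q-1)}(P)}$ for all bounded Borel $\varphi$.

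\subsection{New estimates for translates}
For $d=1$, the first order bound in the next lemma follows from Bobkov's theorem on scores of sums \cite{Bob}. The treatment of second derivatives by splitting a convolution is familiar from work on higher order Fisher information; see \cite{LT,Bob2}. We give a direct proof in every dimension.

\begin{lemma}\label{lem:grad}
For a Hartman--Wintner class $\calm$, $t>0$ and $r\ge2$, the quantities $\Phi_r(\nabla\mu^{\ast t}|\mu^{\ast t})$ and $\Phi_r(\nabla^2\mu^{\ast t}|\mu^{\ast t})$ are bounded on $\calm$.
\end{lemma}

The following two lemmas are the two steps described in the introduction.

\begin{lemma}[Two point estimate]\label{lem:two}
Let $q\ge2$ and let $f$ be a smooth probability density with $\Phi_{2q}(\nabla f|f)+\Phi_q(\nabla^2f|f)\le N$. Then for all $y\in\R^d$,
\begin{align*}
 \Phi_q(T_yf-f+y\cdot\nabla f\,|\,f+T_yf)&\le C_{q,d}N|y|^{2q},\\
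 \Phi_q(T_y\nabla f-\nabla f\,|\,f+T_yf)&\le C_{q,d}N|y|^{q}.
\end{align*}
\end{lemma}

\begin{lemma}[Absorption of one jump]\label{lem:abs}
Let $\mu$ be infinitely divisible and $P=\mu^{\ast1/2}$. Let $\varrho$ take values in $(0,1]$, with $\int\varrho\,d\nu\le\Lambda_0$. Suppose that a kernel $(U_\xi)_{\xi\in E}$ of signed measures satisfies
\[
 \Phi_q(U_\xi\,|\,P+T_{y(\xi)}P)\le\{\kappa(\xi)\varrho(y(\xi))\}^q,\qquad N:=\int\kappa^q\varrho(y)\,g\,dm<\infty .
\]
Then $U=\int U_\xi\,g\,dm$ is a finite signed measure and $\Phi_q(U\ast P|\mu)\le C(\Lambda_0,q)N$.
\end{lemma}

\section{The compound Poisson and gamma type cases}\label{sec:low}
We turn to laws with few small jumps, for which \eqref{HW} fails. In this section we are in the basic case, $\log g_\theta(y)$ is $C^1$ in $\theta$, and
\begin{equation}\label{low}
 \psi_\theta(z)=\int(e^{iz\cdot y}-1)\,g_\theta(y)\,m(dy).
\end{equation}
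In view of Proposition \ref{prop:sharp}\,(i), we first take the drift to be known.

\begin{theorem}\label{thm:low}
Let $q\ge2$ and assume one of the following.
\begin{itemize}
\item[(a)] {\rm(M$_q$)} holds with $w$ replaced by $1$.
\item[(b)] {\rm(M$_q$)} holds with $w$ replaced by $1\wedge|y|^\vep$, for every $\vep\in(0,1]$. Moreover, for each compact $K$ there are $c,\delta>0$ and a unit vector $\omega$ such that $\nu_\theta(dy)\ge c|y|^{-d}dy$ on $\Gamma=\{|y|<\delta,\ \omega\cdot y>|y|/2\}$ for all $\theta\in K$.
\end{itemize}
Then the family \eqref{low} is regular, and the criterion of Theorem \ref{thm:reg} for singularity of $I(\theta)$ holds. If $q>p$, the densities have a version that is continuous in $\theta$ at every point. Under {\rm(I)}, the MLE computed from this version satisfies \eqref{an} and \eqref{tail}.
\end{theorem}
Regularity in case (a), the compound Poisson case, is essentially known \cite{LY,Tra}. In case (b) the densities may be unbounded and the processes mutually singular. On the line we can also decide when an unknown drift is admissible.

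\begin{theorem}\label{thm:drift}
Let $d=1$, and let $\mu_\vartheta$ be given by \eqref{low} with $m$ Lebesgue measure on $\R\setminus\{0\}$. Assume {\rm(M$_q$)} with $w$ replaced by $1\wedge|y|^\vep$, for all $q\ge2$ and all $\vep\in(0,1]$. Consider the family $T_a\mu_\vartheta$ with parameter $\theta=(a,\vartheta)$.

{\rm(i)} Suppose that each $\vartheta$ has a neighborhood on which
\[
 g_\vartheta(y)\ge\lambda_\pm|y|^{-1}e^{-c|y|}\qquad(\pm y>0),
\]
with constants $c,\lambda_+,\lambda_->0$ and $\lambda_++\lambda_->3/2$. Then the family is regular and the singularity criterion holds. The densities have a version continuous in $\theta$, and under {\rm(I)} the MLE satisfies \eqref{an} and \eqref{tail}.

{\rm(ii)} Suppose that, for some $\vartheta$, $g_\vartheta(y)\le\lambda_\pm|y|^{-1}+h(y)$ for $0<\pm y\le1$, with $h$ integrable and $\lambda_++\lambda_-\le3/2$. Then the family is not regular.
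\end{theorem}

\section{Application to parametric families}\label{sec:appl}
\begin{example}[Stable laws on $\R^d$]
Write $y=r\omega$ and $m(dy)=r^{-1}dr\,\sigma(d\omega)$, where $\sigma$ is a finite measure on the unit sphere whose support spans $\R^d$. Let $g_\theta=c_\theta(\omega)r^{-\alpha}$, with $\alpha\in(0,2)$ a coordinate of $\theta$. Assume that $\log c_\theta(\omega)$ is $C^1$ in $\theta$, and that it and its gradient are bounded in $\omega$, locally uniformly in $\theta$. Then (HW) holds. Since $|s_\theta|\le C(1+|\log r|)$, so does (M$_q$) for every $q$.

Under (I), the MLE of the drift, the index and the spectral parameters is therefore efficient. This covers elliptical laws, discrete spectral measures with given directions, and totally skewed laws. The value $\alpha=1$ needs no separate treatment. We know of no earlier proof for general multivariate stable families.
\end{example}

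\begin{example}[Tempered laws]\label{ex:temp}
On the line let
\[
 g_\theta(y)=\delta_\pm|y|^{-1-\alpha}\exp(-\tau_\pm|y|^\beta)\qquad(\pm y>0),
\]
with $\alpha\in(0,2)$ and $\delta_\pm,\tau_\pm,\beta>0$. The drift is unknown, and a Gaussian part with unknown positive variance may be added. Conditions (HW) and (M$_q$) are immediate. The triplet determines the parameters, and the components of $s_\theta$ are linearly independent. Hence Theorem \ref{thm:mle} applies at every interior point of every compact parameter set.

The choice $\beta=1$ gives the classical tempered stable laws, which are not subexponential. The one-sided version with $\alpha<1$ and unknown drift is covered as well. Its support moves with $\theta$, and it is excluded from the likelihood theory of \cite{Mas} for that reason.
\end{example}

\begin{example}[Moving jumps]
For a stable L\'evy measure truncated at an unknown level $\ell$, take $E=[-1,1]\setminus\{0\}$, $y_\theta(\xi)=\ell\xi$ and $g_\theta(\xi)=\delta_\pm|\xi|^{-1-\alpha}$. For a factor model $X=MZ$, where $Z$ has independent components as in Example \ref{ex:temp} and $M$ is an unknown matrix of rank $d$ with nonzero columns $M_j$, take $y_\theta(j,\xi)=\xi M_j$. In both cases (HW) and all (M$_q$) hold, and Theorem \ref{thm:mle}\,(b) applies under (I).
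\end{example}

\begin{example}[Gamma type]
Put $\alpha=0$ in Example \ref{ex:temp}, with no Gaussian part, and with either $\beta=1$ fixed or $\beta\in(0,1)$. The first choice gives the bilateral gamma and variance gamma laws. If the drift in the form \eqref{low} is known, the MLE is efficient for all $\delta_\pm>0$. If it is unknown, Theorem \ref{thm:drift} gives efficiency on the region $\delta_++\delta_->3/2$, and regularity fails outside that region.
\end{example}

\section{Proofs}\label{sec:proofs}
The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Proofs for auxiliary results in Section \ref{sec:main}}
\begin{proof}[Proof of Lemma \ref{lem:grad}]
We may take $r$ to be an integer. Put $\ell=2r$, and let $\mu^\circ$ have the exponent
\[
 \psi^\circ(z)=-\tfrac12z\cdot Az+\int_{|y|\le1}(e^{iz\cdot y}-1-iz\cdot y)\,\nu(dy).
\]
Since $\operatorname{Re}\psi^\circ\le\operatorname{Re}\psi+2\nu(|y|>1)$, these laws again form a Hartman--Wintner class. So the density $h$ of $(\mu^\circ)^{\ast t/\ell}$ satisfies $\|\nabla h\|_\infty\le C$. The jumps are bounded, so $\int e^{\pm x_j}h\,dx\le C$ by \cite[Theorem 25.17]{Sato}. The Cauchy--Schwarz inequality then gives $\int\sqrt h\,dx\le C$.

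Let $Z_1,\ldots,Z_\ell$ be independent with density $h$, and put $Z=\sum_iZ_i$. For $\vep>0$ define
\[
 G_i(x_1,\ldots,x_\ell)=\frac{h(x_i)}{\vep+\sum_kh(x_k)}\prod_kh(x_k).
\]
Direct differentiation gives
\[
 |\nabla_{x_i}G_i|\le\frac{2\|\nabla h\|_\infty}{\vep+\sum_kh(x_k)}\prod_kh(x_k).
\]
For $\varphi\in C_c^\infty(\R^d)$, integrate $\partial_j\varphi(x_1+\cdots+x_\ell)\,G_i$ by parts in $x_i$, sum over $i$, and let $\vep\downarrow0$. We obtain
\[
 |\E\,\partial_j\varphi(Z)|\le\E\big[|\varphi(Z)|W\big],\qquad W=\frac{2\ell\|\nabla h\|_\infty}{\sum_kh(Z_k)}\le2\|\nabla h\|_\infty\prod_kh(Z_k)^{-1/\ell},
\]
where the last step is the inequality of arithmetic and geometric means. Thus $|\partial_jh^{\ast\ell}(x)|\le h^{\ast\ell}(x)\,\E[W|Z=x]$ a.e., and
\[
 \Phi_r(\partial_jh^{\ast\ell}|h^{\ast\ell})\le\E W^r\le(2\|\nabla h\|_\infty)^r\Big(\int\sqrt h\,dx\Big)^{\ell}\le C.
\]
The density $h^{\ast\ell}$ is a convolution factor of $\mu^{\ast t}$, so Lemma \ref{lem:phi}\,(iii) gives the first bound. The second follows from the same lemma and the identity $\partial_i\partial_j\mu^{\ast t}=\partial_i\mu^{\ast t/2}\ast\partial_j\mu^{\ast t/2}$.
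\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
For $\vep>0$ put $F=f+\vep$, $u=F^{1/(2q)}$ and $v=u^2$. Then
\[
 |\nabla u|^{2q}\le|\nabla f|^{2q}F^{1-2q},\qquad|\nabla^2v|^q\le C\big(|\nabla^2f|^qF^{1-q}+|\nabla f|^{2q}F^{1-2q}\big).
\]
Hence $\|\nabla u\|_{2q}^{2q}+\|\nabla^2v\|_q^q\le CN$, where the norms refer to Lebesgue measure. Let the subscripts $0$ and $1$ denote evaluation at $x$ and at $x-y$, and put $M=v_0\vee v_1$. Note that
\[
 |v_1-v_0|\le2M^{1/2}|u_1-u_0|,\qquad|\nabla v_0|\le2M^{1/2}|\nabla u_0| .
\]
Since $f=v^q-\vep$,
\begin{align*}
 f_1-f_0+y\cdot\nabla f_0&=\{v_1^q-v_0^q-qv_0^{q-1}(v_1-v_0)\}+qv_0^{q-1}\{v_1-v_0+y\cdot\nabla v_0\},\\
 \nabla f_1-\nabla f_0&=q(v_1^{q-1}-v_0^{q-1})\nabla v_0+qv_1^{q-1}(\nabla v_1-\nabla v_0).
\end{align*}
The first brace is at most $\frac12q^2M^{q-2}(v_1-v_0)^2$ in modulus, and $|v_1^{q-1}-v_0^{q-1}|\le qM^{q-2}|v_1-v_0|$. Therefore
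\begin{align*}
 M^{1-q}|f_1-f_0+y\cdot\nabla f_0|&\le2q^2|u_1-u_0|^2+q|v_1-v_0+y\cdot\nabla v_0|,\\
 M^{1-q}|\nabla f_1-\nabla f_0|&\le4q^2|u_1-u_0||\nabla u_0|+q|\nabla v_1-\nabla v_0|.
\end{align*}
By Taylor's formula and translation invariance of Lebesgue measure, the $L^q$ norms of the right-hand sides are at most $CN^{1/q}|y|^2$ and $CN^{1/q}|y|$, respectively. Finally $M^q\le f_0+f_1+\vep$. Take $q$-th powers and let $\vep\downarrow0$, using monotone convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:abs}]
We have $\|U_\xi\|\le2\kappa\varrho(y)$, so $U$ is well defined. Let $\lambda=\frac12\varrho(y)g\,m$. Its image under $y$ is $\pi=\frac12\varrho\nu$, whose mass $\Lambda$ is at most $\Lambda_0$. Since $U=\int2\varrho(y)^{-1}U_\xi\,d\lambda$, Lemma \ref{lem:phi}\,(ii) gives
\[
 \Phi_q(U\,|\,\Lambda P+P\ast\pi)\le2^{q-1}N.
\]
Put $F_k=P\ast\pi^{\ast k}/k!$. Then
\[
 (\Lambda P+P\ast\pi)\ast\pi^{\ast k}/k!=\Lambda F_k+(k+1)F_{k+1}\le(\Lambda+k+1)(F_k+F_{k+1}).
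\]
By Lemma \ref{lem:phi}\,(i) and (iii),
\[
 \Phi_q(U\ast\pi^{\ast k}/k!\,|\,F_k+F_{k+1})\le2^{q-1}N(\Lambda+k+1)^{q-1}\Lambda^k/k!.
\]
Sum over $k$ by Lemma \ref{lem:phi}\,(ii), and use $\sum_k(F_k+F_{k+1})\le2\sum_kF_k$. This yields
\[
 \Phi_q\big(U\ast\CP(\pi)\,|\,P\ast\CP(\pi)\big)\le C(\Lambda_0,q)N .
\]
The L\'evy measure of $P$ is $\nu/2\ge\pi$, so $P=\CP(\pi)\ast Q$ for a probability measure $Q$. Convolving with $Q$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ineq}}
Let $P=\mu^{\ast1/2}$, and put
\[
 R_y=T_yP-P+\chi(y)\cdot\nabla P,\qquad R_y'=-T_y\nabla P+\chi'(y)\nabla P ,
\]
where $\chi'$ is the (symmetric) Jacobian matrix of $\chi$. Their Fourier transforms are $k_z(y)\wh P(z)$ and $\nabla k_z(y)\wh P(z)$. We claim that, uniformly on $\calm$,
\begin{equation}\label{R}
 \Phi_q(R_y|P+T_yP)\le Cw(y)^q,\qquad\Phi_q(R'_y|P+T_yP)\le C(1\wedge|y|)^q .
\end{equation}
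For $|y|\le1$ this follows from Lemmas \ref{lem:grad} and \ref{lem:two}, since $\chi(y)=y+O(|y|^3)$ and $\chi'(y)=\mathrm{Id}+O(|y|^2)$. For $|y|>1$ we estimate each term separately, using Lemma \ref{lem:grad} and the boundedness of $\chi$ and $\chi'$.

Define
\begin{equation}\label{L}
 L_DP=-b\cdot\nabla P+\tfrac12\operatorname{tr}(B\nabla^2P)+\int(sR_y+V\cdot R'_y)\,g\,dm .
\end{equation}
Its Fourier transform is $\psi_D\wh P$, so $L_DP\ast P$ has Fourier transform $\psi_D\wh\mu$. Apply Lemmas \ref{lem:grad} and \ref{lem:phi}\,(iii) to the first two terms of \eqref{L}. Apply Lemma \ref{lem:abs} to the integral, with $\varrho=w$ and $\kappa=C(|s|+v)$. The result is $\Phi_q(L_DP\ast P|\mu)\le C\|D\|_q^q$, which is the assertion. \qed

\subsection{Proofs of Theorem \ref{thm:reg} and Corollary \ref{cor:hell}}
\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $K\subset O$ be a closed ball, so that $\{\mu_\theta:\theta\in K\}$ is a Hartman--Wintner class. Fix a coordinate $j$. Write $P_\theta=\mu_\theta^{\ast1/2}$, and let $L_\theta$ be the operator \eqref{L} built from $D_{\theta,j}$, $g_\theta$ and $y_\theta$.

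\emph{Step 1: differentiability in total variation.} By \eqref{R}, the measures $R_y$ and $R_y'$ formed from any $P_{\theta'}$, $\theta'\in K$, satisfy $\|R_y\|\le Cw(y)$ and $\|R_y'\|\le C(1\wedge|y|)$. They are continuous in $y$ in total variation. By (M$_2$) and dominated convergence,
\begin{equation}\label{Lcont}
 \sup_{\theta,\theta'\in K}\|L_\theta P_{\theta'}\|<\infty,\quad\text{and}\quad\theta\mapsto L_\theta P_{\theta'}\ \text{is continuous in total variation.}
\end{equation}
We have $\partial_j\wh P_\theta=\frac12\wh{L_\theta P_\theta}$. Testing against Schwartz functions, for each $j$, we obtain $\|P_{\theta'}-P_\theta\|\le C|\theta'-\theta|$.

Put $\dot\mu_\theta=L_\theta P_\theta\ast P_\theta$. A comparison of Fourier transforms shows that
\[
 \dot\mu_{\theta'}-\dot\mu_\theta=(L_{\theta'}P_{\theta'}+L_{\theta'}P_\theta)\ast(P_{\theta'}-P_\theta)+(L_{\theta'}P_\theta-L_\theta P_\theta)\ast P_\theta .
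\]
So $\dot\mu_\theta$ is continuous in total variation. Its Fourier transform is $\partial_j\wh\mu_\theta$. Hence $\mu_\theta$ is $C^1$ in total variation, and $\partial_j\mu_\theta=\dot\mu_\theta=S_{D_{\theta,j}}\mu_\theta$ by Theorem \ref{thm:ineq}.

\emph{Step 2: uniform integrability.} The sets $E_M=\{\xi:\sup_K(|s_\theta|+v_\theta)\le M\}$ increase to $E$. Write $D_{\theta,j}=D'+D''$, where $D''$ consists of the restrictions of $s$ and $V$ to $E\setminus E_M$. Then $\sup_K\|D'\|_4<\infty$ for each $M$, while $\sup_K\|D''\|_2\to0$ as $M\to\infty$ by (M$_2$). By Theorem \ref{thm:ineq}, the score is the sum of a function bounded in $L^4(\mu_\theta)$ and a function uniformly small in $L^2(\mu_\theta)$. Its square is therefore uniformly integrable over $\theta\in K$. Proposition \ref{prop:app}\,(i) now gives regularity.

\emph{Step 3: the information.} We have $u\cdot I(\theta)u=0$ if and only if $u\cdot\partial_\theta\mu_\theta=0$. Since $\wh\mu_\theta$ has no zeros, this is equivalent to $u\cdot\partial_\theta\psi_\theta\equiv0$.
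\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hell}]
For $\tau\in(0,1)$, interpolate $a$ and $A$ linearly, and put $g_\tau=((1-\tau)\sqrt{g_0}+\tau\sqrt{g_1})^2$ on $E=\{g_0+g_1>0\}$. Then $g_\tau\le g_0+g_1$ and
\[
 -\operatorname{Re}\psi_\tau\ge\tfrac14\min(-\operatorname{Re}\psi_0,-\operatorname{Re}\psi_1).
\]
So all these laws lie in one Hartman--Wintner class that depends only on $\calm$. Since $s_\tau^2g_\tau=4(\sqrt{g_1}-\sqrt{g_0})^2$, condition (M$_2$) holds. By Theorems \ref{thm:ineq} and \ref{thm:reg}, $H^2(\mu_\tau,\mu_{\tau'})$ is bounded by the right-hand side of the claimed inequality. As $\tau\to0$ and $\tau'\to1$, the densities converge pointwise by Fourier inversion, and Fatou's lemma finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mle}}
The density $f_\theta(x)$ is continuous in $\theta$ by Fourier inversion. In case (b), Theorem \ref{thm:ineq} shows that the $q$-th moments of the scores are locally bounded. So Proposition \ref{prop:app}\,(ii) applies with all $q_j=q$.

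In case (a) we use Proposition \ref{prop:app}\,(iii). Given a compact set $K$, we must find an integrable $F$ with
\begin{equation}\label{env}
 (1+|S_\theta|^2)f_\theta\le F\quad\text{a.e.},\qquad\theta\in K .
\end{equation}
Fix a coordinate and denote the corresponding derivative by a dot. For $U=SP$ define the measure $J(U|P)=S^2P$. It is non-increasing in $P$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{J}
 J(U\ast Q|P\ast Q)\le J(U|P)\ast Q,\qquad J\Big(\sum_kU_k\Big|\sum_kP_k\Big)\le\sum_kJ(U_k|P_k).
\end{equation}
Write $\mu_\theta=\mu_\theta^\circ\ast\Pi_\theta$, where $\Pi_\theta=\CP(\pi_\theta)$ and $\pi_\theta$ is the restriction of $\nu_\theta$ to $\{|y|>1\}$. The family $\mu^\circ_\theta$ is smooth, satisfies (HW) and (M$_2$), and has jumps bounded by $1$.

\emph{Small jumps.} Let $\zeta$ be a coordinate unit vector or its negative. Consider the Esscher transform $\mu_\theta^\zeta(dx)=Z_\theta^{-1}e^{\zeta\cdot x}\mu_\theta^\circ(dx)$. It has Gaussian covariance $A_\theta$ and L\'evy measure $e^{\zeta\cdot y}\one_{\{|y|\le1\}}\nu_\theta(dy)$. Its drift and $\log Z_\theta$ are $C^1$ in $\theta$. Hence the family $Q_\theta=(\mu_\theta^\zeta)^{\ast1/2}$ satisfies (HW) and (M$_2$). On $K$ it has uniformly bounded densities and, by Theorem \ref{thm:reg}, bounded Fisher information.

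Since $\dot\mu_\theta^\zeta=2\dot Q_\theta\ast Q_\theta$, \eqref{J} gives
\[
 \mu_\theta^\zeta+J(\dot\mu^\zeta_\theta|\mu_\theta^\zeta)\le\{Q_\theta+4J(\dot Q_\theta|Q_\theta)\}\ast Q_\theta ,
\]
and the right-hand side has a density bounded uniformly on $K$. The scores of $\mu_\theta^\circ$ and $\mu_\theta^\zeta$ differ by the bounded constant $\dot Z_\theta/Z_\theta$. So $\mu_\theta^\circ+J(\dot\mu_\theta^\circ|\mu_\theta^\circ)$ has density at most $Ce^{-\zeta\cdot x}$. Minimizing over $\zeta$, we find that this density is at most $F^\circ(x)=Ce^{-|x|/\sqrt d}$.

\emph{Large jumps.} Let $\bar\pi$ be the image under $y$ of $\one_{\{|y|>1\}}\sup_K\{g_\theta(1+|s_\theta|)^2\}\,m$. This is a finite measure, and it dominates both $\pi_\theta$ and $J(\dot\pi_\theta|\pi_\theta)$. By \eqref{J}, for $k\ge1$,
\[
 J\Big(\frac{\dot\pi_\theta\ast\pi_\theta^{\ast(k-1)}}{(k-1)!}\,\Big|\,\frac{\pi_\theta^{\ast k}}{k!}\Big)\le\frac{k^2\,\bar\pi^{\ast k}}{k!}.
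\]
Now $\dot\Pi_\theta=\dot\pi_\theta\ast\Pi_\theta-\dot\pi_\theta(\R^d)\Pi_\theta$. Summing over $k$ we obtain
\[
 \Pi_\theta+J(\dot\Pi_\theta|\Pi_\theta)\le\bar\Pi:=C\sum_{k\ge0}(k+1)^2\,\bar\pi^{\ast k}/k!,
\]
and $\bar\Pi$ is a finite measure independent of $\theta$.

Finally $\dot\mu_\theta=\dot\mu_\theta^\circ\ast\Pi_\theta+\mu_\theta^\circ\ast\dot\Pi_\theta$. By \eqref{J}, $\mu_\theta+J(\dot\mu_\theta|\mu_\theta)\le5F^\circ\ast\bar\Pi$. Summing over the coordinates proves \eqref{env}. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}
(i) Regularity gives $\|T_y\mu^{\ast t}-\mu^{\ast t}\|\le C_t|y|$ for small $y$. Evaluate the Fourier transform at $z$ with $y=\pi z/|z|^2$. Then $2|\wh\mu(z)|^t\le\pi C_t/|z|$ for large $z$. So the lower limit in \eqref{HW} is at least $1/t$, for every $t>0$.

(ii) Sufficiency is Theorem \ref{thm:ineq}. For necessity, choose $x_0>1$ such that $h=sg\one_{(x_0,\infty)}\ge0$. By Theorem \ref{thm:ineq}, the perturbation $(b,B,s\one_{(-\infty,x_0]},0)$ has a score in $L^2(\mu)$, and so does every pure drift. The remaining part of $D$ corresponds to the signed density
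\[
 f\ast h-f\int h\,dy+f'\int\chi h\,dy .
\]
So if $D$ has a score in $L^2(\mu)$, then $\Phi_2(f\ast h|f)<\infty$. As $h$ is long-tailed, Fatou's lemma gives $f\ast h(x)\ge h(x)/2$ for large $x$. Together with $f=O(g)$, this shows that $h^2/g=s^2g$ is integrable at $+\infty$. \qed

\subsection{Proofs for results in Section \ref{sec:low}}
\begin{proof}[Proof of Theorem \ref{thm:low}]
Fix a compact set $K$, and put $P=\mu_\theta^{\ast1/2}$ and $R_y=T_yP-P$. We first find a weight $\varrho$ for which (M$_q$) holds on $K$ and
\begin{equation}\label{TV}
 \|R_y\|\le C\varrho(y)^{q\vee4},\qquad\theta\in K .
\end{equation}
In case (a) take $\varrho=1$. In case (b) we split off a compound Poisson factor, as in coupling arguments for L\'evy processes \cite{SW}. For $r<\delta/2$ let $h_r(x)=\frac c2|x|^{-d}\one_{\{x\in\Gamma,\,|x|>r\}}$. Its mass is $\Lambda_r=c_1\log(\delta/r)$ with $c_1>0$. Its distributional gradient has total variation at most $C/r$.

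The law $P$ has the factor $\CP(h_r)$. This factor is the sum of $e^{-\Lambda_r}\delta_0$ and the convolution of $h_r/\Lambda_r$ with a subprobability measure. Therefore $\|R_y\|\le2e^{-\Lambda_r}+C|y|/r$. For small $y$ choose $r=|y|^{1/2}$. We get $\|R_y\|\le C(1\wedge|y|^\beta)$ for some $\beta\in(0,1]$. So \eqref{TV} holds with $\varrho=1\wedge|y|^{\beta/(q\vee4)}$.

Since $|R_y|\le P+T_yP$, we have $\Phi_r(R_y|P+T_yP)\le\|R_y\|\le C\varrho(y)^r$ for $2\le r\le q\vee4$. Put $L_sP=\int R_y\,s\,g_\theta\,dm$. For these $r$, Lemma \ref{lem:abs} gives
\[
 \Phi_r(L_sP\ast P|\mu_\theta)\le C\int\varrho\,|s|^r g_\theta\,dm ,
\]
which replaces \eqref{ineq}. Statement \eqref{Lcont} also holds, because $\|R_y\|\le C\varrho(y)$ and $\theta\mapsto\varrho\,\partial_jg_\theta$ is continuous in $L^1(m)$. These are the only facts used in Steps 1--3 of the proof of Theorem \ref{thm:reg}, so that proof applies unchanged. The assertions about the MLE follow from Proposition \ref{prop:app}\,(ii).
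\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
(i) We check the hypotheses of Proposition \ref{prop:app}\,(ii), which are local. Multiply $\lambda_+$ and $\lambda_-$ by a common factor $\eta<1$ so that, after renaming, $\lambda=\lambda_++\lambda_-\in(3/2,2)$. Let $\gamma$ be the bilateral gamma density with L\'evy density $g_\gamma=\lambda_\pm|y|^{-1}e^{-c|y|}\le\eta g_\vartheta$.

Then $\mu_\vartheta=\gamma\ast\rho_\vartheta$, where $\rho_\vartheta$ has the L\'evy density $g_\vartheta-g_\gamma$. This lies between $(1-\eta)g_\vartheta$ and $g_\vartheta$. So $\rho_\vartheta$ satisfies condition (b) of Theorem \ref{thm:low} for every $q$. By the preceding proof, $\rho_\vartheta$ is $C^1$ in total variation, and all moments of its scores are locally bounded.

For $x>0$ we have $\gamma(x)=Ce^{-cx}G(x)$, where
\[
 G(x)=\int_0^\infty(x+u)^{\lambda_+-1}u^{\lambda_--1}e^{-2cu}\,du ,
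\]
and a symmetric formula holds for $x<0$. Since $\lambda>1$, $\gamma$ is continuous and positive on $\R$. Differentiation gives $|G'(x)|\le CG(x)/x$. Since $\lambda<2$, the substitution $u=xu'$ also gives $|G'(x)|\le Cx^{\lambda-2}$. Hence $|\gamma'/\gamma|\le C(1+|x|^{\lambda-2})$. As $\lambda>3/2$, there is $r>2$ with $r(2-\lambda)<1$, and then $\Phi_r(\gamma'|\gamma)<\infty$.

It follows that $T_a\gamma\ast\rho_\vartheta$ is $C^1$ in total variation. By Lemma \ref{lem:phi}\,(iii), its score in $a$ has a bounded third or $r$-th moment, whichever order is smaller, and its scores in $\vartheta$ have locally bounded moments of every order. In particular the squared scores are uniformly integrable. Apply Proposition \ref{prop:app}\,(ii) with $q_1=2$ for $a$ and large $q_j$ for the other coordinates. The singularity criterion follows as in Step 3 above.

(ii) Regularity would imply that $\mu_\vartheta$ has a density $f$ with $\Phi_2(f'|f)<\infty$. Then $f'\in L^1$, so $f$ is bounded, and $\int(f')^2\le\|f\|_\infty\Phi_2(f'|f)<\infty$. By Plancherel's theorem, $\int z^2|\wh\mu_\vartheta(z)|^2dz<\infty$. On the other hand $\int_0^1(1-\cos zy)\,y^{-1}dy=\log|z|+O(1)$. So $|\wh\mu_\vartheta(z)|\ge c|z|^{-3/2}$ for $|z|\ge1$, a contradiction.
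\end{proof}

\appendix
\section{From moments of scores to the MLE}\label{app}
The arguments here are classical. Part (ii) follows the method of Ibragimov and Has'minskii \cite{IH}, and part (iii) the empirical process method of \cite[Chapters 5 and 19]{vdV}. We include the proofs because we need them without positivity of the densities and with different exponents for different coordinates.

\begin{proposition}\label{prop:app}
Let $(\mu_\theta)_{\theta\in O}$ be probability measures, $C^1$ in total variation, with $\partial_j\mu_\theta=S_{\theta,j}\mu_\theta$. Suppose that, for every compact $K$,
\[
 \lim_{M\to\infty}\sup_{\theta\in K}\int_{|S_\theta|>M}|S_\theta|^2\,d\mu_\theta=0 .
\]

{\rm(i)} The family is regular with score $S_\theta$.

{\rm(ii)} Suppose that $\int|S_{\theta,j}|^{q_j}d\mu_\theta$ is locally bounded, where $q_j\ge2$ and $\sum_j1/q_j<1$. Then the densities have a version continuous in $\theta$ at every point. Under {\rm(I)}, \eqref{an} and \eqref{tail} hold.

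{\rm(iii)} Suppose that the densities are continuous in $\theta$ at every point, and that for each compact $K$ there is an integrable $F$ satisfying \eqref{env}. Under {\rm(I)}, \eqref{an} holds.
\end{proposition}

\begin{proof}
A countable mixture $\lambda$ of the $\mu_\theta$ over a dense set of parameters dominates the family. So $\theta\mapsto f_\theta$ is $C^1$ in $L^1(\lambda)$. Along a segment $\theta_\tau=\theta+\tau(\theta'-\theta)$ we may, by Fubini's theorem, take $\tau\mapsto f_{\theta_\tau}(x)$ to be absolutely continuous for a.e.\ $x$. Apply the chain rule to $(f_{\theta_\tau}+\vep)^{1/r}$ and let $\vep\downarrow0$. This gives
\begin{equation}\label{ftc}
 f_{\theta'}^{1/r}-f_\theta^{1/r}=\frac1r\int_0^1(\theta'-\theta)\cdot S_{\theta_\tau}f_{\theta_\tau}^{1/r}\,d\tau\quad\text{a.e.},
\end{equation}
whenever the integrand is bounded in $L^r(\lambda)$.

(i) Let $\theta_k\to\theta$. Then $\sqrt{f_{\theta_k}}\to\sqrt{f_\theta}$ in $L^2(\lambda)$ and $S_{\theta_k}\to S_\theta$ in $\mu_\theta$-probability. Truncate the components of the scores at $\pm M$, and use uniform integrability for the remainder. It follows that $S_{\theta_k}\sqrt{f_{\theta_k}}\to S_\theta\sqrt{f_\theta}$ in $L^2(\lambda)$. Now use \eqref{ftc} with $r=2$.

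For (ii) and (iii), note that (i), (I) and compactness give
\begin{equation}\label{Hlow}
 H(\mu_\theta,\mu_{\theta_0})\ge c|\theta-\theta_0|,\qquad\theta\in\Theta .
\end{equation}
Put $I=I(\theta_0)$, $\Delta_n=n^{-1/2}\sum_iS_{\theta_0}(X_i)$, $U_n=\sqrt n(\Theta-\theta_0)$ and $\wh u_n=\sqrt n(\wh\theta_n-\theta_0)$. Let $Z_n(u)=\prod_i(f_{\theta_0+u/\sqrt n}/f_{\theta_0})(X_i)$. By \cite[Theorem 7.2]{vdV}, for each $u$,
\begin{equation}\label{lan}
 \log Z_n(u)=u\cdot\Delta_n-\tfrac12u\cdot Iu+o_\PP(1).
\end{equation}
If $\wh u_n$ is tight and \eqref{lan} holds uniformly on balls, then comparing $u=\wh u_n$ with $u=I^{-1}\Delta_n$ yields \eqref{an}. It remains to check these two properties, and \eqref{tail} in case (ii).

(ii) Let $q=\max_jq_j$ and $F_\theta=f_\theta^{\otimes n}$. Apply \eqref{ftc} to $F_\theta$ along the $j$-th axis, with $r=q_j$. The scores are centered, so the Marcinkiewicz--Zygmund inequality bounds the $L^{q_j}$ norm of a sum of $n$ of them by $C\sqrt n$. Also $|x^{1/q}-x'^{1/q}|^q\le|x^{1/r}-x'^{1/r}|^r$ for $r\le q$. Thus, for $\theta,\theta'$ in a cube contained in a fixed compact subset of $O$,
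\begin{equation}\label{kol}
 \int|F_\theta^{1/q}-F_{\theta'}^{1/q}|^q\,d\lambda^{\otimes n}\le C\sum_j|\sqrt n(\theta_j-\theta'_j)|^{q_j}.
\end{equation}

We use Kolmogorov's theorem in the following form \cite[Theorem 1.4.1]{Kun}. Suppose that a random field on a unit cube satisfies $\E|Y(u)-Y(u')|^q\le C_0\sum_j|u_j-u_j'|^{q_j}$ with $\sum_j1/q_j<1$. Then it has a continuous version, and
\begin{equation}\label{mod}
 \E\sup_{|u-u'|\le\delta}|Y(u)-Y(u')|\le C\delta^\eta ,
\end{equation}
with $C,\eta>0$ depending only on $C_0$ and the exponents.

For $n=1$, \eqref{kol} gives the continuous version of the densities. It is unique up to a $\lambda$-null set. For large $n$, \eqref{kol} gives \eqref{mod} for $Y_n=Z_n^{1/q}$ on every unit cube that meets $U_n$, with the same constants. This equicontinuity makes \eqref{lan} uniform on balls.

By Jensen's inequality and \eqref{Hlow}, for $u\in U_n$,
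\[
 \E Y_n(u)\le\big(\E Z_n(u)^{1/2}\big)^{2/q}=\big(1-\tfrac12H^2(\mu_{\theta_0+u/\sqrt n},\mu_{\theta_0})\big)^{2n/q}\le e^{-c|u|^2}.
\]
Let $Q$ be a unit cube at distance $r$ from the origin. Taking a $\delta$-net in $Q\cap U_n$, we get $\E\sup_{Q\cap U_n}Y_n\le C\delta^{-p}e^{-cr^2}+C\delta^\eta$. With $\delta=e^{-cr^2/(2p)}$ this is at most $Ce^{-c'r^2}$. Since $Y_n(\wh u_n)\ge1$, summing over a partition into cubes proves \eqref{tail} for large $n$. The finitely many other $n$ are absorbed into $C$, because $\Theta$ is bounded.

(iii) Put $W_\theta=\sqrt{f_\theta/f_{\theta_0}}-1$, and apply \eqref{env} on a compact neighborhood of $\Theta$. By \eqref{ftc} and continuity in $\theta$, outside one null set,
\[
 |W_\theta-W_{\theta'}|\le|\theta-\theta'|\,G\quad(\theta,\theta'\in\Theta),\qquad G=C\sqrt{F/f_{\theta_0}}\in L^2(\mu_{\theta_0}).
\]
For pairs that are far apart, this follows from $f_\theta\le F$. Let $\GG_n$ be the empirical process. The bracketing inequality for Lipschitz classes \cite[Example 19.7 and Corollary 19.35]{vdV} gives $\E\sup_{|\theta-\theta_0|\le\delta}|\GG_nW_\theta|\le C\delta$.

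We have $\log(1+W)\le W$ and $\E W_\theta(X_1)=-\frac12H^2(\mu_\theta,\mu_{\theta_0})$. So $Z_n(\wh u_n)\ge1$ and \eqref{Hlow} imply $c|\wh u_n|^2\le\sqrt n\,\GG_nW_{\wh\theta_n}$. Markov's inequality on the shells $2^kR<|u|\le2^{k+1}R$ gives $\PP(|\wh u_n|>R)\le C/R$.

Finally put $V_u=\sqrt n\,W_{\theta_0+u/\sqrt n}$, so that $|V_u-V_{u'}|\le|u-u'|G$. Since $\max_iG(X_i)=o_\PP(\sqrt n)$, we have, uniformly on balls,
\[
 \log Z_n(u)=2\GG_nV_u-nH^2(\mu_{\theta_0+u/\sqrt n},\mu_{\theta_0})-\frac1n\sum_iV_u(X_i)^2+o_\PP(1).
\]
The first term is asymptotically equicontinuous by the same bracketing inequality. The second converges uniformly by (i). The third is Lipschitz on each ball, with constant $Cn^{-1}\sum_iG(X_i)^2=O_\PP(1)$. Hence \eqref{lan} is uniform on balls.
\end{proof}

\end{document}
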